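\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\bf R}}
\newcommand{\e}{{\rm e}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Uniqueness of Type I blowups]{Uniqueness of Type I blowups for the harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Type I singularity of the harmonic map heat flow is modeled on a self-similar shrinking map, but a priori the model depends on the sequence of rescalings. We show that it does not when the domain is three dimensional and the target is real analytic. Three is the lowest dimension in which such singularities occur.

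In dimension $n>3$ we prove uniqueness away from a set of zero $(n-3)$-dimensional measure, and at every point where some blowup is a cylinder over a stable shrinker on $\RR^3$.

No symmetry is assumed. If one blowup has gradient tending to zero at infinity, then the Type I bound is not needed either.
\end{abstract}

\maketitle

\section{Introduction}

The harmonic map heat flow is the negative gradient flow of the Dirichlet energy. Throughout, $M^n$ is a closed Riemannian manifold, $N$ is a closed real analytic Riemannian manifold, and $u:M\times[0,T)\to N$ is a smooth solution with $T<\infty$. A point $a\in M$ is \emph{singular} if $|\nabla u|$ is unbounded near $(a,T)$. The flow is \emph{Type I} if $\sqrt{T-t}\,|\nabla u|$ is bounded.

A \emph{smooth tangent flow} at $a$ is a smooth limit, on compact subsets of $\RR^n\times(-\infty,0)$, of the rescalings
$$u\big(\exp_a(r x),\,T+r^2t\big)$$
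along some sequence $r\to0$. By Struwe's monotonicity formula \cite{St}, it has the form $\varphi(x/\sqrt{-t})$. The map $\varphi:\RR^n\to N$ is called a \emph{shrinker}, or a quasi-harmonic sphere. For a Type I flow, every sequence of rescalings has a subsequence that converges in this way; see \cite{GH}, \cite{LW}. The tangent flow is \emph{unique} if the whole family converges as $r\to 0$.

\vskip2mm
For minimizing harmonic maps to analytic targets, Simon \cite{Si1} proved that tangent maps with an isolated singularity are unique. We settle the corresponding question for Type I singularities of the flow in the first dimension where they occur.

\begin{Thm}\label{t:three}
If $n=3$ and $u$ is Type I, then the tangent flow is unique at every point. There are finitely many singular points, and the limit map $u(\cdot,T)$ has a unique tangent map at each of them.
\end{Thm}

In higher dimensions, singularities need not be isolated. The basic models are \emph{cylinders} $\hat\varphi(x',y)=\varphi(x')$ on $\RR^3\times\RR^{n-3}$, where $\varphi$ is a nonconstant shrinker on $\RR^3$, and their rotations.

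\begin{Thm}\label{t:ae}
If $n\geq4$ and $u$ is Type I, then at $\cH^{n-3}$-almost every singular point the tangent flow is unique and is a cylinder.
\end{Thm}

The translations $\partial_i\varphi$ of a shrinker are eigenfunctions of its Jacobi operator $L_\varphi$, with eigenvalue $1/2$. Consider the condition
\begin{itemize}
\item[($\star$)] Every $L^2$ vector field $\zeta$ along $\varphi$, tangent to $N$, with $L_\varphi\zeta=\zeta/2$ is a linear combination of the $\partial_i\varphi$.
\end{itemize}
Here $L^2$ refers to the Gaussian weight. The condition holds if $\varphi$ is linearly stable modulo translations in space and time. This is the analog of being a generic singularity in \cite{CM1}; cf.\ \cite{Z}. Condition ($\star$) is weaker, since it allows any other unstable or neutral eigenvalue.

\begin{Thm}\label{t:cyl}
Let $n\geq 4$ and let $u$ be Type I. If one tangent flow at $a$ is a cylinder over a shrinker satisfying ($\star$), then the tangent flow at $a$ is unique.
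\end{Thm}

The proof also shows that a shrinker with bounded gradient must split if it is close to such a cylinder on a large ball (Corollary \ref{c:rigid}).

\vskip2mm
Nonconstant shrinkers into spheres exist for $3\le n\leq6$ by \cite{F}, and one of those on $\RR^3$ is stable among corotational maps by \cite{BDS}. Apart from results that assume symmetry or closeness to a stable solution, we know of no earlier uniqueness theorem for self-similar singularities of this flow. For targets that are only smooth, uniqueness fails for tangent maps \cite{W} and for bubbles of the two dimensional flow \cite{T}.

More is known for other flows. For mean curvature flow, uniqueness holds at compact shrinkers \cite{Sc}, round cylinders \cite{CM2}, certain other cylinders \cite{Zh}, asymptotically conical shrinkers \cite{ChS} and certain minimal cones \cite{FH}. See \cite{O} for embedded surfaces in $\RR^3$, and \cite{Li} and its references for Ricci flow. The cylinders in Theorems \ref{t:ae} and \ref{t:cyl} differ from the shrinking cylinders in these works because the cross-section is noncompact.

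\subsection{Uniqueness without the Type I bound}

Theorem \ref{t:three} will follow from the next result, which is the counterpart of \cite{ChS} and holds in all dimensions.

\begin{Thm}\label{t:ac}
Suppose that one smooth tangent flow $\varphi$ at $a$ has $|\nabla\varphi|\to0$ at infinity. Then the tangent flow at $a$ is unique. Moreover, $u$ extends smoothly to time $T$ on a punctured neighborhood of $a$, and $u(\cdot,T)$ has a unique tangent map at $a$.
\end{Thm}

We do not treat singularities with bubbling or with singular tangent flows. For $n\geq4$, we do not know whether the null set in Theorem \ref{t:ae} can contain points of nonuniqueness. We also do not verify ($\star$) for any explicit shrinker; it is used only for Theorem \ref{t:cyl} and Corollary \ref{c:rigid}.

\subsection{Outline of proof}

The strategy is the one that Colding, Ilmanen and Minicozzi \cite{CIM} introduced for the rigidity of cylinders in mean curvature flow. (It has been adapted to semilinear heat equations in \cite{WWW} and \cite{GL}.) There are two steps, and each supplies the hypothesis of the other.

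The \emph{extension} step uses $\eps$-regularity forward in time. After rescaling, this turns control on a ball into control on a ball that is larger by a definite factor, at the price of worse constants. The \emph{improvement} step cuts off near the edge of the controlled ball, where the Gaussian weight is negligible, and recovers closeness to the model. As in \cite{CM2} and \cite{ChS}, the improvement takes the form of a \L ojasiewicz inequality.

At a cylinder one must also control the derivative along the axis. For Theorem \ref{t:cyl}, this comes from an exact integral identity, Lemma \ref{l:id}. For Theorem \ref{t:ae}, it comes from nearby singular points of the same density. That idea is due to Simon \cite{Si2}, and we use it through the second moment estimate of Naber and Valtorta \cite{NV}.

\section{Notation and background}

\subsection{The Gaussian energy}

By \cite{N}, we may take $N\subset\RR^q$ analytically and isometrically. Following \cite{H}, we average the Euclidean metric near $N$ with its pullback under reflection across $N$. This gives a smooth metric $h$ on $\RR^q$ that is analytic near $N$, equals the Euclidean metric at points of $N$ and outside a compact set, and makes $N$ totally geodesic. Let $\Gamma$ denote its Christoffel symbols.

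On $\RR^m$ put $\rho=(4\pi)^{-m/2}\e^{-|x|^2/4}$ and $\cL=\Delta-\frac12x\cdot\nabla$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\rho)$ and $W^{1,2}(\rho)$. Recall that $W^{1,2}(\rho)\subset L^2(\rho)$ is compact, that $\||x|f\|\leq C\|f\|_1$, and that the Hermite polynomials of degree $d$ are eigenfunctions of $\cL$ with eigenvalue $-d/2$.

For $w:\RR^m\to\RR^q$ define
$$F(w)=\int|\nabla w|_h^2\,\rho\,,\qquad \cM(w)=\cL w+\Gamma(w)(\nabla w,\nabla w)\,.$$
Then $dF_w(z)=-2\int h_w(\cM(w),z)\,\rho$, and shrinkers are the maps to $N$ with $\cM=0$. Let $L_w$ be the linearization of $\cM$ at $w$. At a shrinker, its restriction to fields tangent to $N$ is the Jacobi operator, which is self-adjoint.

If $w$ and $w'$ have bounded gradients, then Taylor's formula gives
\begin{equation}\label{e:taylor}
|F(w')-F(w)|\leq C\,\|\cM(w)\|\,\|w'-w\|+C\,\|w'-w\|_1^2\,.
\end{equation}

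A map satisfies \emph{conical bounds} with constant $\Lambda$ on a set if, on that set,
$$|\nabla^jw|\leq\Lambda\,(1+|x|)^{-j}\qquad\text{for }j=1,2,3\,.$$
Let $\cC_\Lambda$ be the class of smooth maps for which this holds on all of $\RR^m$.

Fix a smooth radial map $\psi:\RR^m\to B_1$ that is the identity on $B_{1/2}$, has $|\psi|\geq1/2$ elsewhere, and is homogeneous of degree zero outside $B_1$. For $R\geq1$, the \emph{truncation} of $w$ is $w^R(x)=w(R\,\psi(x/R))$. Conical bounds for $w$ on $B_R$ imply that $w^R\in\cC_{C\Lambda}$. If $w$ has bounded first and second derivatives on $\RR^m$, then truncation changes $F$ and $\|\cM\|$ by at most $C\e^{-R^2/64}$.

\subsection{The rescaled flow}

Normalize so that $u$ is defined on $M\times[-1,0)$. Fix a coordinate patch on which the metric $g$ is nearly constant, and let $a$ range over a smaller ball. With $S_a=g(a)^{-1/2}$, set
$$w_a(x,\tau)=u\big(a+\e^{-\tau/2}S_ax,\,-\e^{-\tau}\big)\qquad\text{for }|x|\leq c\,\e^{\tau/2}.$$
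Smooth tangent flows at $a$ are the smooth limits of $w_a(\cdot,\tau_i+\cdot)$ with $\tau_i\to\infty$. Uniqueness means that $w_a(\cdot,\tau)$ converges. The flow equation becomes
\begin{equation}\label{e:flow}
\partial_\tau w_a=\cM(w_a)+O\Big(\e^{-\tau/2}(1+|x|)\big(|\nabla w_a|+|\nabla w_a|^2+|\nabla^2w_a|\big)\Big).
\end{equation}

Let $E(p,t_0;s)$ be $s^2$ times the integral of $|\nabla u|^2(\cdot,t_0-s^2)$ against $(4\pi s^2)^{-n/2}\e^{-\dist(p,\cdot)^2/4s^2}$, with a fixed cutoff around $p$. We use two standard facts from \cite{St} and \cite{CS}; see also \cite{LW}. They hold below some scale $s_*$.
\begin{itemize}
\item[(S1)] $E(p,t_0;s)\leq \e^{C(s'-s)}E(p,t_0;s')+C(s'-s)$ for $s\leq s'$.
\item[(S2)] There is $\eps_*>0$ with the following property. If $E(p',t';\sigma)\leq\eps_*$ for all $p'\in B_{2s}(p)$, $t'\in[-3s^2/4,0)$ and $\sigma\leq s/2$, then $|\nabla^ju|(p,t)\leq C_js^{-j}$ for $t\in[-s^2/2,0)$.
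\end{itemize}
By (S1), for $t\geq-1/2$ we have the Morrey bound
\begin{equation}\label{e:morrey}
s^{2-n}\int_{B_s(p)}|\nabla u|^2(\cdot,t)\leq C\,,
\end{equation}
and the density $\Theta(a)=\lim_{s\to0}E(a,0;s)$ exists. Using \eqref{e:morrey} to bound the tails, we get
\begin{equation}\label{e:density}
\Big|\int_{B_R}|\nabla w_a|^2\rho-\Theta(a)\Big|\leq C\,\e^{-R^2/16}+o(1)\quad\text{as }\tau\to\infty,
\end{equation}
uniformly for $1\leq R\leq c\,\e^{\tau/2}$. In particular, $F(\varphi)=\Theta(a)$ for every smooth tangent flow $\varphi$.

When $u$ is Type I, we compose it once and for all with a fixed truncation of the coordinates, and call the result $U$. Then $w_a$ is defined on all of $\RR^n$. By interior estimates and \eqref{e:flow}, for $\tau\geq1$,
\begin{equation}\label{e:typeI}
|\nabla^jw_a|\leq C_j\quad(j\geq1),\qquad \|\partial_\tau w_a-\cM(w_a)\|\leq C\,\e^{-\tau/2}\,.
\end{equation}

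\subsection{Two lemmas}

The first is an identity of Pohozaev type.

\begin{Lem}\label{l:id}
Let $w:\RR^m\to N$ have bounded first and second derivatives, and let $e$ be a unit vector. Write $y=\langle x,e\rangle$ and $\hat x=x-ye$, and set
$$X=(y^2-2)\,\hat x+(2m-6-|\hat x|^2)\,y\,e\,.$$
Then
$$\int|\partial_ew|^2\,\big(|x|^2-2(m-2)\big)\,\rho=\int\langle\cM(w),X\cdot\nabla w\rangle\,\rho\,.$$
In particular, a shrinker on $\RR^2$ with bounded gradient is constant.
\end{Lem}

\begin{proof}
Put $T_{ij}=\langle\partial_iw,\partial_jw\rangle$. Integration by parts gives
$$dF_w(X\cdot\nabla w)=\int\Big(2\,T_{ij}\,\partial_iX^j-|\nabla w|^2\big(\dv X-\tfrac12\langle x,X\rangle\big)\Big)\rho\,.$$
We have $\dv X-\frac12\langle x,X\rangle=2(y^2-2)$, and the symmetric part of $\nabla X$ is
$$(y^2-2)\,I+(2m-4-|x|^2)\,e\otimes e\,.$$
The terms with $|\nabla w|^2$ cancel, which leaves the identity. For the last claim, note that a gradient bound for a shrinker implies bounds on all derivatives, by interior estimates for the flow $\varphi(x/\sqrt{-t})$.
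\end{proof}

\begin{Lem}\label{l:interp}
Let $p\in\{2,4\}$ and $\eta\in(0,1)$. Suppose that $|\nabla^jf|\leq C_j(1+|x|)$ for all $j\geq0$ and that
$$\int_{B_1(x)}|f|^p\leq\delta^p\,\e^{(1+\eta/4)|x|^2/4}\qquad\text{for all }x.$$
Then
$$|f|+|\nabla f|\leq C\,\delta^{1-\eta}\,\e^{(1-\eta/2)|x|^2/(4p)}.$$
The integral hypothesis holds with $\delta=C\|f\|_{L^p(\rho)}$.
\end{Lem}

\begin{proof}
On $B_1(x)$, use $\|f\|_{C^1}\leq C\|f\|_{L^p}^{1-\eta}\|f\|_{C^j}^{\eta}$ with $j$ large, and note that $(1-\eta)(1+\eta/4)<1-\eta/2$.
\end{proof}

\section{Key ingredients for uniqueness}\label{s:key}

We state the extension step and two versions of the improvement step, and deduce the theorems from them. The propositions are proven in Sections \ref{s:ext}, \ref{s:imp} and \ref{s:cyl}.

\begin{Pro}[Extension]\label{p:ext}
There are $\eps_0>0$, $R_1\geq1$ and $C_j$, depending on $u$, with the following property. Suppose that $\e^{-\tau'/2}(|x_0|+R_1)\leq\eps_0$ and
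\begin{itemize}
\item $|\nabla w_a(\cdot,\tau')|\leq\eps_0$ on $B_{R_1}(x_0)$.
\end{itemize}
Then $|\nabla^jw_a|(\e^{\sigma/2}x_0,\tau'+\sigma)\leq C_j\,\e^{-j\sigma/2}$ for all $\sigma\geq1$ and $j\geq1$.
\end{Pro}

\begin{Pro}[Improvement]\label{p:imp}
Let $\varphi\in\cC_\Lambda$ be a shrinker on $\RR^m$. There are $\alpha\in(0,1)$, $\eps$, $R_*$ and $C$ so that if
\begin{itemize}
\item $w\in\cC_\Lambda$ and $\|w-\varphi\|_{C^1(B_{R_*})}\leq\eps$,
\end{itemize}
then $|F(w)-F(\varphi)|\leq C\,\|\cM(w)\|^{1+\alpha}$.
\end{Pro}

In Proposition \ref{p:imp}, $w$ is not required to take values in $N$.

\begin{Pro}[Improvement at a cylinder]\label{p:cyl}
Let $\varphi\in\cC_\Lambda$ be a nonconstant shrinker on $\RR^3$ satisfying ($\star$), and fix constants $C_j$. There are $\alpha\in(0,1)$, $\eps$, $R_*$ and $C$ so that if $R\geq1$ and $w:\RR^n\to N$ satisfies
\begin{itemize}
\item $|\nabla^jw|\leq C_j$ for all $j\geq1$, and $\|w-\hat\varphi\|_{C^1(B_{R_*})}\leq\eps$,
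\item conical bounds with constant $\Lambda$ on $B_R\cap\{|x'|\geq|x|/2\}$,
\end{itemize}
then $|F(w)-F(\varphi)|\leq C\,(\|\cM(w)\|+1/R)^{1+\alpha}$.
\end{Pro}

The next lemma, proven in Section \ref{s:ext}, is where dimension three enters.

\begin{Lem}\label{l:decay}
Given $\Lambda_0$ and $\eps>0$, there is $R$ so that every shrinker on $\RR^3$ with $|\nabla\varphi|\leq\Lambda_0$ has $|\nabla\varphi|\leq\eps$ outside $B_R$.
\end{Lem}

We record one consequence of each of the first two propositions.

\begin{Cor}\label{c:cone}
Let $\cK\subset\RR^n$ be a cone, let $R_0\geq R_1$, and let $\tau_0$ be large. Suppose that $|\nabla w_a(\cdot,\tau')|\leq\eps_0$ on $B_{R_1}(x_0)$ for all $x_0\in\cK\cap\partial B_{R_0}$ and all $\tau'\in[\tau_0,\tau]$. Then
$$|\nabla^jw_a|(x,\tau)\leq C_j\,(R_0/|x|)^j\quad\text{for }x\in\cK\text{ with }2R_0\leq|x|\leq R_0\,\e^{(\tau-\tau_0)/2}.$$
\end{Cor}

\begin{proof}
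Use Proposition \ref{p:ext} with $x_0=R_0x/|x|$, $\sigma=2\log(|x|/R_0)$ and $\tau'=\tau-\sigma$.
\end{proof}

\begin{Cor}\label{c:finite}
The set $\cV_\Lambda$ of values of $F$ on shrinkers in $\cC_\Lambda$ is finite. There are $\alpha\in(0,1)$ and $C$ so that every $w\in\cC_\Lambda$ with values in $N$ has
$$\dist(F(w),\cV_\Lambda)\leq C\,\|\cM(w)\|^{1+\alpha}.$$
\end{Cor}

\begin{proof}
The shrinkers in $\cC_\Lambda$ form a compact set in $C^1_{loc}$. Cover it by finitely many of the open neighborhoods from Proposition \ref{p:imp}. On the shrinkers in each one, $F$ is constant. By the Arzel\`a--Ascoli theorem, $w$ lies in one of these neighborhoods if $\|\cM(w)\|$ is small. Otherwise the inequality holds because $F$ is bounded on $\cC_\Lambda$.
\end{proof}

\subsection{The iteration}

The following lemma combines the two steps. Given a starting time $\tau_0$, write $R=R(\tau)=\e^{(\tau-\tau_0)/2}$.

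\begin{Lem}\label{l:iter}
Let $\varphi$ be a smooth tangent flow at $a$. Suppose that there are $R_*$, $\eps$, $C$ and $\alpha\in(0,1)$ with the following property. Whenever $\tau_0$ is large and
\begin{equation}\label{e:close}
\|w_a(\cdot,\tau)-\varphi\|_{C^1(B_{R_*})}\leq\eps\quad\text{for }\tau\in[\tau_0,\tau_1),
\end{equation}
there is a smooth family $\tilde w(\cdot,\tau):\RR^n\to N$, for $\tau\in[\tau_0+1,\tau_1)$, that equals $w_a$ on $B_{R/2}$, has its first three derivatives bounded by $C$, and satisfies
\begin{itemize}
\item[(i)] $\|\partial_\tau\tilde w-\cM(\tilde w)\|\leq C/R$,
\item[(ii)] $|F(\tilde w)-F(\varphi)|\leq C\,(\|\cM(\tilde w)\|+1/R)^{1+\alpha}$.
\end{itemize}
Then $w_a(\cdot,\tau)\to\varphi$ smoothly on compact sets as $\tau\to\infty$.
\end{Lem}

\begin{proof}
Let $t_i\to\infty$ be rescaled times along which $w_a$ converges to $\varphi$. Take $\tau_0=t_i-\ell$, where first $\ell$ and then $i$ are chosen large. Let $\tau_1>t_i$ be maximal so that \eqref{e:close} holds. Set
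$$v=\|\cM(\tilde w)\|+1/R\,,\qquad H=F(\tilde w)-F(\varphi)+(C^2+1)\,R^{-2}\,.$$
By (i), $\frac{d}{d\tau}F(\tilde w)\leq-\|\cM(\tilde w)\|^2+C^2R^{-2}$, so $H'\leq-v^2/2$. By (ii), $|H|\leq C'v^{1+\alpha}$. Put $\beta=\alpha/(1+\alpha)$. Away from the at most one zero of $H$, the derivative of $\operatorname{sign}(H)|H|^\beta$ is at most $-cv$. Hence
\begin{equation}\label{e:length}
\int_{t_i}^{\tau_1}\|\partial_\tau\tilde w\|\,d\tau\leq C'\int_{t_i}^{\tau_1}v\,d\tau\leq C''\sup_{[t_i,\tau_1)}|H|^\beta\,.
\end{equation}

On $[t_i,\tau_1)$ we have $R\geq\e^{\ell/2}$. By \eqref{e:density}, the right side of \eqref{e:length} is therefore as small as we wish. So $w_a$ stays as close as we wish to $\varphi$ in $L^2(B_{R_*})$ on this interval. Interpolating with the derivative bounds improves \eqref{e:close} there to $\eps/2$. Thus $\tau_1=\infty$.

Now \eqref{e:length} shows that $w_a$ converges in $L^2_{loc}$, and the limit must be $\varphi$. Interior estimates make the convergence smooth.
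\end{proof}

\subsection{The proofs of Theorems \ref{t:ac}, \ref{t:three} and \ref{t:cyl}}

\begin{proof}[Proof of Theorem \ref{t:ac}]
Choose $R_0\geq R_1$ so that $|\nabla\varphi|\leq\eps_0/2$ outside $B_{R_0-R_1}$. Assume \eqref{e:close} with $R_*\geq4R_0$ and $\eps\leq\eps_0/2$. Apply Corollary \ref{c:cone} with $\cK=\RR^n$, and use interior estimates on $B_{2R_0}$. This gives conical bounds for $w_a$ on $B_R$ when $\tau\geq\tau_0+1$, with a constant independent of $\tau_0,\tau_1,R_*$ and $\eps$. Passing to the limit along the sequence that defines $\varphi$, we see that $\varphi$ satisfies the same bounds everywhere.

Thus $\varphi$ and $\tilde w=w_a^R$ lie in $\cC_\Lambda$ for a fixed $\Lambda$. Increase $R_*$ and decrease $\eps$ so that Proposition \ref{p:imp} applies. It gives (ii) when $R\geq2R_*$, and (ii) is trivial for smaller $R$.

Since $R\,\e^{-\tau/2}$ is constant, $\tilde w$ is the rescaling of $u$ composed with a map that does not depend on time. So $\partial_\tau\tilde w+\frac12x\cdot\nabla\tilde w$ is the value of $\partial_\tau w_a+\frac12x\cdot\nabla w_a$ at the point $R\psi(x/R)$. By \eqref{e:flow}, $\partial_\tau\tilde w-\cM(\tilde w)$ is therefore bounded everywhere, and it is $O(\e^{-\tau/2}(1+|x|))$ on $B_{R/2}$. This gives (i), and Lemma \ref{l:iter} gives uniqueness.

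The conical bounds now hold for all large $\tau$. In the original variables they say that
$$|\nabla^ju|\leq C\,\big(\dist(\cdot,a)+\sqrt{-t}\,\big)^{-j}$$
near $(a,0)$. So $u$ extends smoothly to time $0$ away from $a$, and $|\partial_tu|\leq C\dist(\cdot,a)^{-2}$. For unit vectors $\theta$ and $r\geq1$, it follows that
$$u(a+sS_a\theta,0)=w_a(r\theta,\tau)+O(r^{-2})\,,\qquad\text{where }s=r\,\e^{-\tau/2}.$$
Letting $s\to0$ and then $r\to\infty$ shows that the left side converges, uniformly in $\theta$, to $\lim_{r\to\infty}\varphi(r\theta)$. The last limit exists because the shrinker equation and the conical bounds give $|\partial_r\varphi|\leq Cr^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
At each point there is a smooth tangent flow with bounded gradient. By Lemma \ref{l:decay}, Theorem \ref{t:ac} applies to it. The singular set is therefore compact and discrete, hence finite.
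\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cyl}]
Let $\cK=\{|x'|\geq|x|/2\}$. By Lemma \ref{l:decay}, there is $R_0$ so that $|\nabla\hat\varphi|\leq\eps_0/2$ on $B_{R_1}(x_0)$ for all $x_0\in\cK\cap\partial B_{R_0}$. Assume \eqref{e:close} for $\hat\varphi$, with $R_*\geq4R_0$ and $\eps\leq\eps_0/2$. Corollary \ref{c:cone} and \eqref{e:typeI} give conical bounds for $w_a$ on $\cK\cap B_R$ with a fixed constant $\Lambda$. As before, it follows that $\varphi\in\cC_\Lambda$.

Now take $\tilde w=w_a$ in Lemma \ref{l:iter}. Property (i) follows from \eqref{e:typeI}. After adjusting $R_*$ and $\eps$, property (ii) is Proposition \ref{p:cyl}.
\end{proof}

\subsection{The proof of Theorem \ref{t:ae}}

Put $k=n-3$ and
$$d_a(\tau)^2=\|\cM(w_a)\|^2+\e^{-\tau},\qquad H_a(\tau)=F(w_a)+C_0\,\e^{-\tau}-\Theta(a)\,.$$
By \eqref{e:typeI}, for a suitable $C_0$ we have $\|\partial_\tau w_a\|\leq Cd_a$ and $H_a'\leq-d_a^2$. Thus $H_a$ decreases to zero. Let $\tau_j=j\log4$ and $I_j=[\tau_j,\tau_{j+1}]$, and set
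\begin{equation}\label{e:Dj}
D_j(a)=\int_{I_j}d_a^2\,d\tau\leq H_a(\tau_j)-H_a(\tau_{j+1})\,.
\end{equation}
The tangent flow at $a$ is unique if $\sum_jD_j(a)^{1/2}<\infty$.

The singular points where the conclusion of the theorem fails form a Borel set. Suppose that it has positive $\cH^k$ measure. By \cite{D}, it contains a compact set $G$, in one coordinate ball, with $0<\cH^k(G)<\infty$. We will shrink $G$ several times, always keeping it compact and of positive measure.

Singular points have $\Theta>0$. Indeed, if $\Theta(a)=0$, then the tangent flows are constant and Proposition \ref{p:ext} bounds $\nabla u$ near $a$. Using Egorov's theorem and the upper density bound for sets of finite measure, we may assume that
\begin{itemize}
\item $\Theta\geq c>0$ on $G$, and $H_a\to0$ uniformly for $a\in G$,
\item $\cH^k(G\cap B_r)\leq Cr^k$ for every ball $B_r$.
\end{itemize}
Consequently, every limit of $w_{a_i}(\cdot,t_i+\cdot)$ with $a_i\in G$ and $t_i\to\infty$ is a nonconstant shrinker.

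\vskip2mm
\noindent\emph{Step 1: Second moments control derivatives.}
For $b\in G$, let
$$f_b(p,t)=(p-b)\cdot\nabla U+2t\,\partial_tU\,.$$
In the rescaled variables centered at $b$, this is $-2\,\partial_\tau w_b$. Let $\nu$ be a probability measure on $G$ whose covariance matrix has eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ and orthonormal eigenvectors $v_i$. Since $f_b$ is affine in $b$, its variance is $\sum_i\lambda_i|\partial_{v_i}U|^2$. Thus, at every point,
\begin{equation}\label{e:var}
\sum_i\lambda_i\,|\partial_{v_i}U|^2\leq\int|f_b|^2\,d\nu(b)\,.
\end{equation}

\vskip2mm
\noindent\emph{Step 2: $G$ is rectifiable.}
By Lemma \ref{l:id}, a nonconstant shrinker with bounded gradient is not invariant along a $(k+1)$-plane. By compactness, there are $R$ and $c>0$ so that
$$\int_{B_R}|\nabla_Ww_a|^2\geq c$$
for all $a\in G$, all large $\tau$ and all $(k+1)$-planes $W$.

Let $\mu$ be the restriction of $\cH^k$ to $G$, let $r=2^{-j}$, and let $\nu$ be the normalized restriction of $\mu$ to $B_r(a)$. Integrate \eqref{e:var} over $B_R\times I_j$ in the variables centered at $a$. This gives $\lambda_{k+1}\leq Cr^2\int D_j\,d\nu$. Taking the infimum over affine $k$-planes $P$, we get
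$$\beta(a,r)^2\equiv\inf_P\ r^{-k-2}\int_{B_r(a)}\dist(b,P)^2\,d\mu(b)\leq C\,r^{-k}\int_{B_r(a)}D_j\,d\mu\,.$$
By Fubini's theorem and \eqref{e:Dj}, $\sum_j\beta(a,2^{-j})^2$ is finite for almost every $a$.

Azzam and Tolsa \cite{AT} proved that a finite measure is $k$-rectifiable if, almost everywhere, its upper $k$-density is positive and finite and $\int_0^1\beta(a,r)^2\,dr/r<\infty$. Thus we may assume that $G$ lies in a $C^1$ graph $\Sigma$ over a $k$-plane. From now on, $\mu$ is Lebesgue measure on that plane, lifted to $G$. Put $P_a=S_a^{-1}T_a\Sigma$.

\vskip2mm
\noindent\emph{Step 3: Extension.}
Let $a$ be a density point of $G$, let $r_i\to0$, and let $v\in T_a\Sigma$. There are $b_i\in G$ with $(b_i-a)/r_i\to v$. At scale $r_i$, both $f_a$ and $f_{b_i}$ tend to zero, and their difference is $(b_i-a)\cdot\nabla U$. So every tangent flow at $a$ is a cylinder with axis $P_a$.

Let $\cK_a=\{x:\dist(x,P_a)\geq|x|/2\}$. By Lemma \ref{l:decay}, there is a fixed $R_0$ for which the hypothesis of Corollary \ref{c:cone} holds on $\cK_a$ for all $\tau'$ after some time depending on $a$. Shrinking $G$, we may take this time to be the same number $\tau_*$ for all $a\in G$. With \eqref{e:typeI}, we conclude that
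\begin{equation}\label{e:conea}
w_a(\cdot,\tau)\text{ satisfies uniform conical bounds on }\cK_a\cap B_{R},\quad R=\e^{(\tau-\tau_*)/2}.
\end{equation}
Fix $\Lambda$ so that the truncations of maps on $\RR^3$ with these bounds lie in $\cC_\Lambda$. The cross-sections of the tangent flows lie in $\cC_\Lambda$ as well, so $\Theta(a)\in\cV_\Lambda$. By Corollary \ref{c:finite}, we may assume that $\Theta$ is constant on $G$.

\vskip2mm
\noindent\emph{Step 4: Improvement.}
For a dyadic cube $Q$ in the $k$-plane, let $G_Q$ be the part of $G$ over $Q$, and let $\nu_Q$ be the normalized restriction of $\mu$ to $G_Q$. Call $Q$ \emph{dense} if $\mu(G_Q)\geq|Q|/4$. We claim that there is $p\in(1,2)$ so that if $j$ is large, $Q$ is dense with side $2^{-j}$, and $a\in G_Q$, then
\begin{equation}\label{e:disc}
H_a(\tau_{j+1})^p\leq C\,\Big(D_j(a)+\int D_j\,d\nu_Q\Big).
\end{equation}

Fix $\tau\in I_j$ and a small $\eta>0$, and put $\delta^2=d_a(\tau)^2+\int d_b(\tau)^2\,d\nu_Q(b)$. Since $Q$ is dense, the covariance of $\nu_Q$ has $\lambda_k\geq c\,4^{-j}$. The variance in directions normal to $T_a\Sigma$ is $o(4^{-j})$. So $V=S_a^{-1}\operatorname{span}(v_1,\dots,v_k)$ is close to $P_a$, and $V^\perp\subset\cK_a$. Write $x=(x',y)\in V^\perp\times V$ and $w=w_a(\cdot,\tau)$.

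By \eqref{e:var},
$$|\nabla_yw|^2(x)\leq C\int|\partial_\tau w_b|^2(x_b)\,d\nu_Q(b)\,,$$
where $x_b$ is the point $x$ in the variables centered at $b$. As $j\to\infty$, we have $|x_b|\leq(1+o(1))|x|+C$. Thus Lemma \ref{l:interp} applies to $\nabla_yw$, and also to $\cM(w)$. It gives
$$|\nabla_yw|+|\nabla\nabla_yw|+|\cM(w)|\leq C\,\delta^{1-\eta}\,\e^{(1-\eta/2)|x|^2/8}.$$

Let $w_0(x')=w(x',0)$. On $\{y=0\}$ we have
$$\cM(w_0)=\cM(w)-\Delta_yw-\Gamma(w)(\nabla_yw,\nabla_yw)\,.$$
Hence $\|\cM(w_0)\|\leq C\delta^{1-\eta}$. Integrating along segments in $V$ gives $\|w-w_0\|_1\leq C\delta^{1-\eta}$. So \eqref{e:taylor} gives $|F(w)-F(w_0)|\leq C\delta^{2-2\eta}$.

By \eqref{e:conea}, Corollary \ref{c:finite} applies to $w_0^R$. The truncation error is at most $C\e^{-\tau}\leq C\delta^2$. Therefore
$$\dist(F(w),\cV_\Lambda)\leq C\,\delta^{(1-\eta)(1+\alpha)}.$$
For large $j$, the nearest element of $\cV_\Lambda$ is $\Theta(a)$. Choose $\eta$ so that $(1-\eta)(1+\alpha)=2/p$ with $p\in(1,2)$. Then
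$$H_a(\tau_{j+1})^p\leq H_a(\tau)^p\leq C\delta^2.$$
Integrating over $\tau\in I_j$ proves \eqref{e:disc}.

\vskip2mm
\noindent\emph{Step 5: Summation.}
Choose a very small dyadic cube $Q_0$ with $\mu(G_{Q_0})\geq|Q_0|/2$. Let $G_j$ be the union of the sets $G_Q$ over those cubes $Q\subset Q_0$ of side $2^{-j}$ that are dense together with all of their ancestors in $Q_0$. The sets $G_j$ decrease. The maximal cubes that are not dense carry measure at most $|Q_0|/4$. So $G_\infty=\bigcap G_j$ has positive measure.

Put $h_j=\int_{G_j}H_a(\tau_j)\,d\mu(a)$. Since $H_a\geq0$ and $G_{j+1}\subset G_j$, \eqref{e:Dj} gives $\int_{G_j}D_j\,d\mu\leq h_j-h_{j+1}$. Integrating \eqref{e:disc} over $G_j$ and using H\"older's inequality, we get
$$h_{j+1}^p\leq C\int_{G_j}D_j\,d\mu\leq C\,(h_j-h_{j+1})\,.$$
It follows that $h_{j+1}^{1-p}-h_j^{1-p}$ is bounded below by a positive constant. So $h_j\leq Cj^{-1/(p-1)}$, where $1/(p-1)>1$. By the Cauchy--Schwarz inequality, first on $G_\infty$ and then on the blocks $2^l\leq j<2^{l+1}$,
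$$\sum_j\int_{G_\infty}D_j^{1/2}\,d\mu\leq C\sum_j(h_j-h_{j+1})^{1/2}\leq C\sum_l\big(2^l\,h_{2^l}\big)^{1/2}<\infty\,,$$
where the sums run over large $j$ and $l$. Thus the tangent flow is unique at almost every point of $G_\infty$, and it is a cylinder by Step 3. This contradicts the choice of $G$ and proves Theorem \ref{t:ae}. \qed

\section{Proof of Proposition \ref{p:ext}}\label{s:ext}

A fixed point of $M$ moves outward exponentially fast in the rescaled variables. So a gradient bound that persists in time for $u$ becomes a bound on larger and larger balls for $w_a$.

\begin{proof}[Proof of Proposition \ref{p:ext}]
Put $s=\e^{-\tau'/2}$ and $p=a+sS_ax_0$. At time $-s^2$ we have $|\nabla u|\leq2\eps_0/s$ on $B_{R_1s/2}(p)$.

Let $p'\in B_{2s}(p)$ and $t'\in[-3s^2/4,0)$, and put $s'=\sqrt{t'+s^2}\in[s/2,s]$. Using the gradient bound inside $B_{R_1s/2}(p)$ and \eqref{e:morrey} outside it, we get
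$$E(p',t';s')\leq C\eps_0^2+C\e^{-cR_1^2}.$$
By (S1), the same bound holds at all smaller scales, up to a fixed factor and an error $Cs\leq C\eps_0$.

If $R_1$ is large and $\eps_0$ is small, then (S2) gives $|\nabla^ju|(p,t)\leq C_js^{-j}$ for $t\in[-s^2/2,0)$. The point $(\e^{\sigma/2}x_0,\tau'+\sigma)$ corresponds to $(p,-s^2\e^{-\sigma})$, so rescaling gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:decay}]
Suppose instead that there are shrinkers $\varphi_i$ and points $|x_i|\to\infty$ with $|\nabla\varphi_i|\leq\Lambda_0$ and $|\nabla\varphi_i(x_i)|\geq\eps$. The flows
$$u_i(x,t)=\varphi_i\big((x+x_i)/\sqrt{-t}\,\big)$$
satisfy $|\nabla u_i|\leq\Lambda_0/\sqrt{-t}$. So a subsequence converges smoothly to a flow $u_\infty$ that is nonconstant at $t=-1$.

The quantity $(x+x_i)\cdot\nabla u_i=-2t\,\partial_tu_i$ is bounded. Hence $u_\infty$ is invariant in the direction $\lim x_i/|x_i|$, and we may regard it as a flow on $\RR^2$. By Struwe's formula, $F(u_\infty(s\,\cdot,-s^2))$ is nondecreasing in $s$. It is positive and bounded for $s\geq1$. So a limit of the rescalings as $s\to\infty$ is a nonconstant shrinker on $\RR^2$ with bounded gradient. This contradicts Lemma \ref{l:id}.
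\end{proof}

\section{Proof of Proposition \ref{p:imp}}\label{s:imp}

We first prove the inequality for maps that are close to $\varphi$ on all of $\RR^m$, following the reduction in \cite{Si1}. We then show that closeness on a fixed ball extends far enough for the remaining region to be negligible.

\subsection{A linear estimate}

Let $X$ and $Y$ be the Banach spaces of $C^1$ and of continuous maps $\RR^m\to\RR^q$, respectively, with the norms
$$\|v\|_X=\sup\big(|v|+(1+|x|)|\nabla v|\big),\qquad\|f\|_Y=\sup\,(1+|x|)^{3/2}|f|\,.$$
Fix a function $b\in C_c^\infty$ with $\int b\,\rho=1$, and put $P_0v=b\int v\,\rho$.

\begin{Lem}\label{l:green}
There is a bounded operator $K:Y\to X$ with $(\cL-P_0)Kf=f$.
\end{Lem}

\begin{proof}
Put $\bar f=\int f\rho$ and $f_0=f-b\bar f$, so that $f_0$ has mean zero. For $s=\e^{-t/2}$, Mehler's formula expresses $\e^{t\cL}f_0$ as
$$f_s(x)=\int f_0\big(sx+\sqrt{1-s^2}\,y\big)\,\rho(y)\,dy\,.$$
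Define $Kf=-\bar f-2\int_0^1f_s\,ds/s$. This solves the equation.

Normalize so that $\|f\|_Y=1$. We have $(1+|sx+z|)^{-1}\leq(1+|z|)(1+s|x|)^{-1}$. Using this, and moving the derivative onto the Gaussian, we get
$$|f_s|\leq\frac{C}{(1+s|x|)^{3/2}}\,,\qquad|\nabla f_s|\leq\frac{C\,s}{\sqrt{1-s^2}\,(1+s|x|)^{3/2}}\,.$$
The second bound integrates to $|\nabla Kf|\leq C/(1+|x|)$. Since $f_s$ has mean zero, it also gives $|f_s|\leq Cs(1+|x|)$. Use this last bound for $s\leq1/(1+|x|)$ and the first bound for larger $s$. This gives $|Kf|\leq C$.
\end{proof}

\subsection{The inequality for entire maps}

\begin{Lem}\label{l:entire}
Let $\varphi\in\cC_\Lambda$ be a shrinker. There are $\eps_1$, $C$ and $\alpha_1\in(0,1)$ so that every smooth $w$ with bounded Hessian and $\|w-\varphi\|_{C^1(\RR^m)}\leq\eps_1$ satisfies
$$|F(w)-F(\varphi)|\leq C\,\|\cM(w)\|^{1+\alpha_1}.$$
\end{Lem}

\begin{proof}
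Write $\cM(\varphi+v)=\cL v+Q(v)$, where
$$Q(v)=\Gamma(\varphi+v)(\nabla\varphi+\nabla v,\nabla\varphi+\nabla v)-\Gamma(\varphi)(\nabla\varphi,\nabla\varphi)\,.$$
Let $Q'$ be the derivative of $Q$ at zero, so that $L_\varphi=\cL+Q'$. Since $h$ is analytic near the compact set $N$, the maps $Q:X\to Y$ and $v\mapsto F(\varphi+v)$ are analytic near zero. Moreover,
$$|Q'v|\leq C\,\|v\|_X\,(1+|x|)^{-2}.$$

The operator $Q'$ has order one and bounded coefficients. Thus $L_\varphi$ is Fredholm of index zero from the domain of $\cL$ to $L^2(\rho)$. Choose an orthonormal basis $k_i$ of its kernel, and choose $b_i\in C_c^\infty$ spanning a complement $Z$ of its range. Put $Pv=\sum_i(\int v\cdot k_i\,\rho)\,b_i$. Then $L_\varphi+P$ is invertible, and
\begin{equation}\label{e:coercive}
\|v\|_1\leq C\,\|(L_\varphi+P)v\|\,.
\end{equation}

Consider the analytic map defined near zero in $Y$ by
$$f\mapsto\cM(\varphi+Kf)+PKf=f+(P_0+P)Kf+Q(Kf)\,.$$
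Its derivative at zero is $(L_\varphi+P)K=I+(P_0+P+Q')K$, which is injective by \eqref{e:coercive}. The operator $Q'K$ is compact on $Y$. Indeed, on the unit ball of $Y$, the functions $Q'Kf$ are locally equicontinuous by elliptic estimates, and they are $O(|x|^{-2})$, which is smaller than the decay required in $Y$. So the derivative is invertible.

The analytic inverse function theorem now gives an analytic map $\Psi$, from a neighborhood of zero in $Z$ to $X$, with $\Psi(0)=0$ and
$$\cM(\varphi+\Psi(\xi))+P\Psi(\xi)=\xi\,.$$
Apply the finite dimensional \L ojasiewicz gradient inequality to the analytic function $\xi\mapsto F(\varphi+\Psi(\xi))$. By the chain rule, we get $\alpha_1\in(0,1)$ with
\begin{equation}\label{e:finitedim}
|F(\varphi+\Psi(\xi))-F(\varphi)|\leq C\,\|\cM(\varphi+\Psi(\xi))\|^{1+\alpha_1}.
\end{equation}

Given $w=\varphi+v$, put $\xi=Pv$, $v'=\Psi(\xi)$ and $z=v-v'$. Both $v$ and $v'$ are $O(\eps_1)$ in $C^1$. Subtracting the equations gives
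$$(L_\varphi+P)z=\cM(w)-\big(Q(v)-Q(v')-Q'z\big)\,.$$
The term in parentheses is at most $C\eps_1(|z|+|\nabla z|)$. For small $\eps_1$, \eqref{e:coercive} therefore gives $\|z\|_1\leq C\|\cM(w)\|$. Since $\cM(\varphi+v')=Pz$, we also have $\|\cM(\varphi+v')\|\leq C\|\cM(w)\|$. The lemma follows from \eqref{e:finitedim} and \eqref{e:taylor}.
\end{proof}

\subsection{Cutting off}

\begin{proof}[Proof of Proposition \ref{p:imp}]
Put $\delta=\|\cM(w)\|$. Since $F$ is bounded on $\cC_\Lambda$, we may assume that $\delta$ is as small as we wish once $\eps$ and $R_*$ are fixed. Choose $\eta>0$ so that $(1-2\eta)(1+\alpha_1)>1$, and define $R$ by
$$\e^{-R^2/8}=\delta^{1-\eta}.$$
If $\delta=0$, take $R=\infty$ and omit the cutoff below.

On each unit ball centered in $B_R$, the unweighted $L^2$ norm of $\cM(w)$ is at most $C\delta^{\eta/2}$. The conical bounds make $\cM(w)$ uniformly Lipschitz. Hence $|\cM(w)|\leq C\delta^{c}$ on $B_R$ for some $c>0$. Solving for the radial derivative in the definition of $\cM$ gives
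$$|\partial_rw|\leq C\,r^{-3}+C\,\delta^c\,r^{-1}\qquad\text{for }1\leq r=|x|\leq R\,,$$
and likewise $|\partial_r\varphi|\leq Cr^{-3}$. Integrate from $R_*$ outward. For the gradients, use that both are at most $\Lambda/R_*$ outside $B_{R_*}$. We get
$$\|w-\varphi\|_{C^1(B_R)}\leq C\,\big(\eps+1/R_*+\delta^c\log R\big)\,.$$
The last term tends to zero with $\delta$.

Let $\chi$ be a cutoff supported in $B_R$, equal to one on $B_{R-1}$, with uniformly bounded derivatives. If $\eps$, $1/R_*$ and $\delta$ are small, then Lemma \ref{l:entire} applies to $w'=\varphi+\chi\,(w-\varphi)$. Since $w'=w$ on $B_{R-1}$ and $|\cM(w')|\leq C(1+|x|)$, the Gaussian weight gives
$$\|\cM(w')\|\leq C\,\delta^{1-2\eta},\qquad|F(w')-F(w)|\leq C\,\delta^{2-4\eta}.$$
The proposition follows with $1+\alpha=(1-2\eta)(1+\alpha_1)$.
\end{proof}

\section{Proof of Proposition \ref{p:cyl}}\label{s:cyl}

Throughout this section, $k=n-3$, $w:\RR^n\to N$ has $|\nabla^jw|\leq C_j$ for $j\geq1$, and $\delta=\|\cM(w)\|$. The shrinker $\varphi$ on $\RR^3$ is nonconstant, has bounded gradient and satisfies ($\star$).

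For a unit vector $e$, differentiating the definition of $\cM$ and integrating by parts give
\begin{equation}\label{e:diff}
\big(L_w-\tfrac12\big)\,\partial_ew=\partial_e\cM(w)\,,\qquad\Big|\int\partial_e\cM(w)\cdot f\,\rho\,\Big|\leq C\,\delta\,\|f\|_1\,.
\end{equation}

\subsection{Almost splitting}

Let $V$ be spanned by eigenvectors for the $k$ smallest eigenvalues of the matrix $\int\langle\partial_iw,\partial_jw\rangle\,\rho$. By Lemma \ref{l:id}, $\varphi$ is not invariant in any direction. So $V$ tends to the axis of $\hat\varphi$ as $w\to\hat\varphi$ on compact sets.

\begin{Lem}\label{l:split}
There are $\eps$, $R_*$ and $C$ so that if $\|w-\hat\varphi\|_{C^1(B_{R_*})}\leq\eps$, then $\|\nabla_Vw\|^2\leq C\delta$.
\end{Lem}

\begin{proof}
Suppose not. After rotations, we get maps $w_i\to\hat\varphi$ for which $V=\{x'=0\}$, and a unit vector $e\in V$, so that $\sigma_i=\|\partial_ew_i\|>0$ and $\delta_i/\sigma_i^2\to0$. Put $\zeta_i=\partial_ew_i/\sigma_i$.

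The lower order coefficients of $L_{w_i}$ are bounded. Testing \eqref{e:diff} with $\zeta_i$ therefore bounds $\|\zeta_i\|_1$. A subsequence converges in $L^2(\rho)$ to a field $\zeta\in W^{1,2}(\rho)$ that is tangent to $N$ along $\hat\varphi$ and satisfies
$$\|\zeta\|=1\,,\qquad(L_\varphi+\cL_y)\,\zeta=\zeta/2\,.$$
By the choice of $V$, $\zeta$ is orthogonal to the derivatives of $\hat\varphi$ in the $x'$ directions. Lemma \ref{l:id} and Fatou's lemma give
\begin{equation}\label{e:upper}
\int|\zeta|^2\,|x|^2\,\rho\leq2(n-2)\,.
\end{equation}

Expand $\zeta=\sum_d\zeta_d$ in Hermite polynomials of degree $d$ in $y$. Then $L_\varphi\zeta_d=\frac{d+1}2\,\zeta_d$. The sum is finite since $L_\varphi$ is bounded above. By ($\star$) and the orthogonality, $\zeta_0=0$.

For each fixed $y$, the fields $\zeta_d(\cdot,y)$ are mutually orthogonal, since they belong to different eigenvalues of $L_\varphi$. Moreover, $y\cdot\nabla_y\zeta_d$ equals $d\,\zeta_d$ plus terms of lower degree. Integrating by parts in $y$, we get
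$$\int|\zeta|^2\,|y|^2\,\rho=\sum_{d\geq1}(2k+4d)\,\|\zeta_d\|^2\geq2k+4=2(n-1)\,.$$
This contradicts \eqref{e:upper}.
\end{proof}

The case $\delta=0$ is an analog of the rigidity theorem in \cite{CIM}.

\begin{Cor}\label{c:rigid}
Given $\varphi$ as above and $\Lambda_0$, there are $\eps$ and $R_*$ so that any shrinker $w$ on $\RR^n$ with $|\nabla w|\leq\Lambda_0$ and $\|w-\hat\varphi\|_{C^1(B_{R_*})}\leq\eps$ is invariant along an $(n-3)$-plane.
\end{Cor}

Lemma \ref{l:split} only bounds $\nabla_Vw$ by $\delta^{1/2}$. To estimate quadratic and cubic errors, we need the same bound in $L^4$.

\begin{Lem}\label{l:four}
For any unit vector $e$, the field $f=\partial_ew$ satisfies
$$\|f\|_{L^4(\rho)}^2\leq C\,(\|f\|^2+\delta)\,.$$
\end{Lem}

\begin{proof}
Put $A=\||f|\,|\nabla f|\|$ and $B=\||f|^2\|$. Test \eqref{e:diff} with $|f|^2f$. Since $f$ is bounded, this gives
$$A^2\leq C\,(AB+B^2)+C\,\delta\,(A+B)\,,$$
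so $A\leq C(B+\delta)$. Compactness of $W^{1,2}(\rho)\subset L^2(\rho)$, applied to the function $|f|^2$, gives $B\leq\gamma A+C_\gamma\|f\|^2$ for every $\gamma>0$. Take $\gamma$ small and combine the two inequalities.
\end{proof}

\subsection{Averaging along the axis}

\begin{proof}[Proof of Proposition \ref{p:cyl}]
We may assume that $\delta\leq1$ and that $R$ is large. Apply a rotation close to the identity so that $V=\{x'=0\}$. The conical bounds then hold on $B_R\cap\{|x'|\geq|y|\}$. Let
$$\bar w(x')=\int w(x',y)\,\rho(y)\,dy\,,\qquad z=w-\bar w\,.$$

Fix a small $\eta>0$. Lemmas \ref{l:split}, \ref{l:four} and \ref{l:interp} give
$$|\nabla_yw|+|\nabla\nabla_yw|\leq C\,\delta^{(1-\eta)/2}\,\e^{(1-\eta/2)|x|^2/16}.$$
Integrating along segments in $V$, we get
\begin{equation}\label{e:z}
\|z\|_{L^4(\rho)}+\|\nabla z\|_{L^4(\rho)}\leq C\,\delta^{(1-\eta)/2}.
\end{equation}

Average $\cM(w)$ in $y$. The term $\cL w$ averages to $\cL\bar w$. Expand $\Gamma(w)(\nabla w,\nabla w)$ around $\bar w$. The linear terms involve only $z$ and $\nabla_{x'}z$, with coefficients independent of $y$, so they average to zero. The remainder is $O(|z|^2+|\nabla z|^2)$. Thus \eqref{e:z} gives
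$$\|\cM(\bar w)\|\leq C\,\delta^{1-\eta}.$$
Next apply the trapezoid rule to the function $s\mapsto F(\bar w+sz)$ on $[0,1]$. It gives
\begin{align*}
|F(w)-F(\bar w)|&\leq C\,\big(\|\cM(w)\|+\|\cM(\bar w)\|\big)\,\|z\|+C\int(|z|+|\nabla z|)^3\,\rho\\
&\leq C\,\delta^{3(1-\eta)/2}.
\end{align*}

Finally, split the average that defines $\bar w$ at $|y|=|x'|$. Use the conical bounds on the inner part and the Gaussian weight on the outer part. This shows that $\bar w$ satisfies conical bounds on $B_{R/2}$, with a constant depending only on $\Lambda$, $n$ and the $C_j$.

If $\eps$ is small and $R_*$ is large, then $\bar w$ is as close to $\varphi$ as we wish on any given ball. So Proposition \ref{p:imp} applies to the truncation of $\bar w$ at radius $R/2$. It gives $\alpha'>0$, independent of $\eta$, with
$$|F(\bar w)-F(\varphi)|\leq C\,\big(\delta^{1-\eta}+1/R\big)^{1+\alpha'}.$$
Choosing $\eta$ so that $(1-\eta)(1+\alpha')>1$ and $3(1-\eta)/2>1$ completes the proof.
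\end{proof}

\end{document}
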